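\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[On Frattini subgroups of abelian subgroups of $p$-groups]
{On the Frattini subgroups of the abelian subgroups of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a finite $p$-group having a maximal elementary abelian
  normal subgroup of rank $k$, and let $A\leq G$ be abelian. Halasi,
  Podoski, Pyber and Szab\'o proved that $\Phi(A)$ has rank at most
  $2k$ for odd $p$, and at most $3k$ for $p=2$. We give a short
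  self-contained proof, which treats all primes at once and yields the
  sharp bound $k$. It consists of one minimal choice of a subgroup and
  one count of fixed points modulo $p$.
\end{abstract}
\maketitle

%======================================================================
\section{Introduction}

We write $d(G)$ for the least number of generators of a finite
$p$-group $G$, and $\Phi(G)$ for its Frattini subgroup. For an abelian
group $A$ we put $A^m=\{a^m\,|\,a\in A\}$. Thus, if $A$ is a finite
abelian $p$-group, then $\Phi(A)=A^p$, and $d(\Phi(A))$ counts the
factors of order at least $p^2$ in a cyclic decomposition of $A$.

Suppose that $E$ is maximal, under inclusion, among the elementary
abelian normal subgroups of $G$, and that $d(E)=k$. Theorems of
Thompson, MacWilliams and Mann bound $d(H)$ for all $H\leq G$ by a
quadratic function of $k$, and quadratic growth occurs already for
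abelian $H$ (see \cite[Theorem 1.1 and Example 1.3]{hpps}). Halasi,
Podoski, Pyber and Szab\'o \cite[Theorem 1.11]{hpps} discovered that
the Frattini subgroup of an abelian subgroup $A$ is much smaller:
$d(\Phi(A))\leq 2k$ if $p$ is odd, and $d(\Phi(A))\leq 3k$ if $p=2$.
The purpose of this note is to give a simpler proof of their theorem,
in the following stronger form.

\begin{thm}\label{thm:main}
  Let $p$ be any prime, and let $E$ be a maximal elementary abelian
  normal subgroup of a finite $p$-group $G$. Then
  $d(\Phi(A))\leq d(E)$ for every abelian subgroup $A$ of $G$.
\end{thm}

The bound is attained for every prime and every value of $d(E)$.

\begin{example}
  Let $G=A$ be the direct product of $k$ cyclic groups of order $p^2$.
  Then $E=\Phi(A)$, and this group has rank $k$.
\end{example}

The proof in \cite{hpps}, which is the only earlier one known to us,
estimates $A/C_A(E)$ and $C_A(E)$ separately. The quotient is handled
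by part (2) of the next theorem, which is deduced there from part (1)
by passing to a group of units.

\begin{thm}[{\cite[Theorems 1.13 and 1.14]{hpps}}]\label{thm:linear}
  Let $V$ be a vector space of dimension $n$ over a field $K$.
  \begin{enumerate}
  \item Each commutative subalgebra $\A$ of $\End(V)$ has a subalgebra
    $\B$ of codimension at most $n$ with $\B^2=0$.
  \item If $K=\mathbb F_p$, then each abelian subgroup of $GL(V)$ has
    an elementary abelian $p$-subgroup of index at most $p^n$.
  \end{enumerate}
\end{thm}

For odd $p$, the subgroup $C_A(E)$ is controlled by Alperin's theorem
\cite{alperin} that $E$ contains all elements of order $p$ of
$C_G(E)$. This fails for $p=2$. In that case \cite{hpps} uses an
argument of Sambale \cite{sambale}, which in turn depends on Alperin's
theorem for exponent $4$ and on a theorem of MacWilliams
\cite[Theorem 37.1]{berkovich-book}.

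Our proof of Theorem \ref{thm:main} uses none of these results, and it
involves neither algebras nor a distinction between primes. Its only
lemma is a variant of Thompson's replacement argument \cite{thompson}
(see also \cite{timmesfeld} and \cite{chermak-delgado}). The descent
step in that lemma is not new: its linear counterpart drives the proof
of \cite[Theorem 2.1]{hpps}. Counting modulo $p$ is also a familiar
tool in the study of abelian subgroups, see for example
\cite{berkovich} and \cite{isaacs-yanovski}. What we add is the
observation that the replacement argument applies to elements
\emph{outside} $E$ at no extra cost. It then gives a large subgroup
$B\leq A$ whose $p$-th powers centralise so many elements that a count
of fixed points forces $B^p\leq E$. No bound for $C_A(E)$ is needed.

%======================================================================
\section{Proofs}

Our conventions are $t^b=b^{-1}tb$ and $[t,b]=t^{-1}t^b$. For a normal
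subgroup $E$, the condition $[t,B]\leq E$ says that the coset $tE$ is
fixed under conjugation by $B$.

\begin{lem}\label{lem:B}
  Let $E$ be an elementary abelian normal $p$-subgroup of a finite
  group $G$, and let $A\leq G$ be abelian. Then there is a subgroup
  $B\leq A$ such that
  \begin{enumerate}
  \item $|A:B|\leq |E:A\cap E|$;
  \item $B^p$ centralises every $t\in G$ with $[t,B]\leq E$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose $B\leq A$ of least order subject to
  \[
    |B|\,|C_E(B)|\geq |A|\,|A\cap E|.
  \]
  This is possible since $A$ itself satisfies the inequality. Clearly
  (1) holds.

  Put $U=C_E(B)$ and suppose that $[t,B]\leq E$. The group $B$ acts by
  conjugation on the left cosets of $U$ in $G$. Let $D$ be the
  stabiliser of $tU$. If $b\in B$ and $c\in D$, then $t^c=tu$ for some
  $u\in U$. As $B$ and $E$ are abelian and $u^b=u$, we get
  \[
    [t,b]^c=[tu,b]=[t,b]^u=[t,b].
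  \]
  So each coset $t^bU=t[t,b]U$ in the orbit of $tU$ lies in $tC_E(D)$.
  Therefore $|B:D|\leq |C_E(D):U|$, that is,
  $|D|\,|C_E(D)|\geq |B|\,|C_E(B)|$. By minimality, $D=B$. Hence every
  $b\in B$ commutes with $[t,b]$, and $t^{b^p}=t[t,b]^p=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Replacing $A$ by $\{a\in A\,|\,a^{p^2}=1\}$ does not change
  $d(\Phi(A))$. So we may assume that $\Phi(A)=A^p$ is elementary
  abelian, and we have to show that $|A^p|\leq |E|$. Take $B$ as in
  Lemma \ref{lem:B}, and consider the sets
  \[
    S=\{t\in C_G(E)\,|\,t^p=1\},\qquad
    T=\{t\in S\,|\,[t,B]\leq E\}.
  \]
  Both contain $E$ and are unions of cosets of $E$. The group $G$
  permutes the cosets of $E$ in $S$ by conjugation. If it fixes $tE$,
  then $\langle t\rangle E$ is an elementary abelian normal subgroup
  of $G$, so $t\in E$. Thus $G$ fixes exactly one of these cosets,
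  while $B$ fixes exactly those in $T$. Since $G$ and $B$ are
  $p$-groups,
  \begin{equation}\label{eq:count}
    |T|/|E|\equiv |S|/|E|\equiv 1 \pmod p.
  \end{equation}

  Let $t\in T$ and $x\in B^p$. By Lemma \ref{lem:B}(2), $x$
  centralises both $E$ and $t$. Hence $tx\in C_G(E)$ and
  $(tx)^p=t^px^p=1$. Moreover $B$ fixes $txE$, so $tx\in T$. It follows
  that $T$ is a union of left cosets of the subgroup $B^pE$, so
  $|B^pE:E|$ divides $|T|/|E|$. Now \eqref{eq:count} gives
  $B^p\leq A\cap E$. Finally, taking $p$-th powers maps $A/B$ onto
  $A^p/B^p$, so by Lemma \ref{lem:B}(1),
  \[
    |A^p|\leq |A:B|\,|B^p|\leq |E:A\cap E|\,|A\cap E|=|E|.\qedhere
  \]
\end{proof}

Theorem \ref{thm:linear} was not needed above, but it is of interest in
its own right, so we show how it fits in. For part (1) we merely
condense the argument of \cite{hpps}, replacing its iteration by a
minimal choice.

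\begin{proof}[Proof of Theorem \ref{thm:linear}]
  (1) For a subspace $\B\leq\A$, let $\ker\B$ be the common kernel of
  its elements. Choose $\B$ of least dimension subject to
  $\dim\B+\dim\ker\B\geq\dim\A$. Its codimension is at most $n$. Put
  $U=\ker\B$, take $v\in V$, and let $\D=\{b\in\B\,|\,bv\in U\}$. Then
  $\B/\D\simeq (U+\B v)/U$, and $\D$ annihilates $U+\B v$ because
  $\D\B v=\B\D v=0$. By minimality, $\D=\B$. As $v$ was arbitrary,
  $\B V\leq U$. So $\B^2=0$, and in particular $\B$ is a subalgebra.

  (2) For an abelian group $A\leq GL(V)$, apply Lemma \ref{lem:B} with
  $G=V\rtimes A$ and $E=V$. Then $|A:B|\leq p^n$, and $B^p$ centralises
  $V$, so $B^p=1$.
\end{proof}

%======================================================================
\section{Related problems}

We close with two remarks on the method and a question which it leaves
unanswered. First, the same proof works for normal subgroups of larger
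exponent.

\begin{rem}
  Let $q$ be a power of $p$, and let $E$ be maximal among the abelian
  normal subgroups of exponent dividing $q$ in a finite $p$-group $G$.
  Then $|A^q|\leq |E|$ for every abelian $A\leq G$ of exponent dividing
  $q^2$. To see this, replace $p$-th powers by $q$-th powers, and
  ``elementary abelian'' by ``abelian of exponent dividing $q$'', in
  Lemma \ref{lem:B} and in the proof that $|A^p|\leq|E|$. The
  congruence \eqref{eq:count} is still taken modulo $p$.
\end{rem}

Second, one can see exactly why the prime $2$ causes no trouble.

\begin{rem}
  The congruence \eqref{eq:count} holds for any subgroup $B$ of $G$.
  Take $B=\langle x\rangle$ with $x\in S$. For $t\in T$, the element
  $[x,t]\in E$ commutes with $x$ and $t$, so
  $(tx)^p=[x,t]^{p(p-1)/2}$. If $p$ is odd, then $T$ is therefore a
  union of left cosets of $\langle x\rangle E$, and \eqref{eq:count}
  gives $x\in E$. This recovers the theorem of Alperin quoted in the
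  Introduction. For $p=2$ the commutator survives, and the conclusion
  fails in the dihedral group of order $16$. In the proof of Theorem
  \ref{thm:main} we only multiply by elements $x\in B^p$, and for these
  Lemma \ref{lem:B} makes the commutator trivial.
\end{rem}

Let $r(G)$ and $nr(G)$ be the largest ranks of an abelian subgroup and
of an abelian normal subgroup of $G$, respectively. By Theorem
\ref{thm:main}, $d(A)\leq nr(G)$ whenever $A\leq G$ is abelian and has
no direct factor of order $p$. Our argument does not bound the number
of factors of order $p$, so it does not decide the following.

\begin{que}[{\cite[Question 3.9]{hpps}}]
  Does every finite $p$-group $G$ satisfy $r(G)\leq 2\,nr(G)$?
\end{que}

%======================================================================
\end{document}
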